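# Normalization and anomalies of finite homotopy field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A space with finite total homotopy, together with a cohomology class of degree $n$, determines a field theory on $n$-manifolds. For $n=4$ and $K(G,2)$ with $G$ cyclic, Quinn decided when the theory can be normalized to depend only on the boundary and the bordism class of a simply connected filling. We decide this for every connected target, every $n\ge3$, and every connectivity of fillings below the middle dimension. We also classify the resulting anomalies. On oriented bordism they are exactly the characters that factor through the Thom spectrum of spherical fibrations. The same description holds for highly connected fillings, up to index two in dimensions $4k+2$, where the Kervaire invariant gives an exception.

## 1 Introduction

Quinn [18] attaches to a braided group-category a field theory on 4-dimensional thickenings. He then asks whether an Euler characteristic factor can make the value on a simply connected 4-manifold depend only on its boundary and signature. If so, one obtains a theory of extended 3-manifolds, and the remaining dependence on the signature is called the anomaly. His Proposition 5.3.1 settles the question for cyclic groups. He also constructs higher-dimensional theories, for which the question is not treated.

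These theories come from a general construction [17]. Its input is a space $B$ with finite total homotopy and a class $\omega\in H^n(B;\mathbb C^\times)$. We ask when the normalized value on a $j$-connected $n$-manifold depends only on its boundary and bordism class, and which anomalies then occur. Group-categories are the case $n=4$, $j=1$, $B=K(G,2)$.

Theorem 3.1.1 answers the first question whenever $2j+2\le n$. The class $\omega$ determines a finite $\pi_1B$-set $T$. Each point of $T$ turns Whitehead products into pairings $\pi_pB\times\pi_{n-p}B\to\mathbb C^\times$, and the answer is stated in terms of their radicals. Theorem 5.1.2 answers the second question, using the classifying space $BSG$ of oriented spherical fibrations and certain connected covers $\Gamma_j$ of it.

| fillings | normalization is possible when | anomalies come from |
|---|---|---|
| arbitrary | $T$ is one free orbit and the pairings are perfect | $\pi_nMSG$ |
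| connected | the action on $T$ is free and the pairings are perfect | $\pi_nMSG$ |
| $j$-connected, $j\ge1$ | radicals vanish for $j<p<n-j-1$, with conditions at $p=n-j-1$ | $\pi_nM\Gamma_j$ (up to index 2 if $j\geq 2$ and $n\equiv2$ mod 4) |

The first row characterizes the invertible theories. The last column extends to all dimensions the fact that the phase of a quadratic Gauss sum is an eighth root of unity, and that every eighth root occurs.

Section 2 computes the theory on a few test manifolds. Section 3 shows that these values decide normalizability. Section 4 converts sums over maps to $B$ into sums over reductions of the normal spherical fibration, and back again. Section 5 applies this to anomalies.

The 4-dimensional case is well understood. For arbitrary finite abelian groups it reduces to classical facts about Gauss sums [22], and for ribbon categories it is related to modularization [6]. See [2] for recent work on the pointed case. In higher dimensions, Schommer-Pries [20] detects invertibility of extended theories on tori, and Reutter and Schommer-Pries [19] study what finite sums over tangential structures can distinguish. In lectures, Johnson-Freyd and Reutter have announced a nondegeneracy criterion using "higher $S$-matrices", and connections with surgery theory. The first row of the normalization column is what their criterion suggests, and we claim no priority for that idea.

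The positivity argument in Section 3 is in the spirit of [12]. The duality in Section 4 is an affine, fibrewise form of the abelian duality of Freed–Teleman and Liu [11, 15]. Physicists have used Lagrange multipliers to produce Stiefel–Whitney actions; see [23] and the conjectures in [9]. We have not found the criterion for general $j$, or the classification of anomalies, in the literature.

One point is left open. If $n\equiv6$ mod 8, $j\ge2$, and the Wu class $v_{n/2+1}$ is nonzero on $\Gamma_j$, we determine the group of anomalies only up to index two. Apart from the group-category case in 3.1.2, we work over $\mathbb C$.

## 2 Finite homotopy theories

We recall the theory, define normalization, and express the invariant of a closed manifold through the attaching map of its top cell.

### 2.1 The definition

Manifolds are smooth, compact and oriented, and $n\ge3$. Let $\mu\subset\mathbb C^\times$ be the discrete group of roots of unity, and put $A^\vee=\hom(A,\mu)$. A space is *$\pi$-finite* if it has finitely many components and each has finite total homotopy. For such a space set
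$$\int_Xf=\sum_{[x]\in\pi_0X}f(x)\prod_{i\ge1}|\pi_i(X,x)|^{(-1)^i},\qquad |X|=\int_X1 .$$
An integral over the total space of a fibration can be computed by first integrating over the fibres [19, §2.1].

A *target* is a $\pi$-finite space $B$ with a class $\omega\in H^n(B;\mu)$. Coefficients in $\mathbb C^\times$ give the same classes. The associated theory [17, 10] assigns to a closed $n$-manifold the number
$$Z(M)=\int_{f\in\operatorname{Map}(M,B)}\langle f^*\omega,[M]\rangle .$$
For a closed $(n-1)$-manifold $Y$, the class $\omega$ defines a flat Hermitian line bundle on $\operatorname{Map}(Y,B)$. The state space $Z(Y)$ consists of its flat sections, and integration gives it a positive definite inner product. A manifold $X$ with boundary $Y$ gives a vector $Z(X)\in Z(Y)$. These vectors satisfy the gluing law, and
$$\langle Z(X),Z(X')\rangle=Z(X\cup_Y\overline{X'}).$$

### 2.2 Normalization

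Fix $j\ge-1$ with $2j+2\le n$. We take "$(-1)$-connected" to be no condition at all. Two $j$-connected $n$-manifolds with the same boundary are *$j$-bordant* if they are joined by a $j$-connected bordism that is a product along the boundary. The classes of closed manifolds form a group $\Omega_n^{(j)}$, which is the oriented bordism group when $j\le1$.

Call $Z$ *$j$-normalizable* if there is $r\in\mathbb C^\times$ such that
$$r^{\chi(X)}Z(X)=r^{\chi(X')}Z(X')$$
whenever $X$ and $X'$ are $j$-bordant. Simply connected 4-manifolds with the same boundary are 1-bordant exactly when their signatures agree. So for $n=4$, $j=1$ this is the requirement in [18, §5.2].

### 2.3 Radicals

Suppose $B$ is connected, and write $\pi_p=\pi_pB$. Let $E$ be the homotopy fibre of $\omega\colon B\to K(\mu,n)$. Then $\pi_pE=\pi_p$ for $p\le n-2$, and there is an exact sequence
$$\pi_n\to\mu\to\pi_{n-1}E\to\pi_{n-1}\to0 .$$
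If the first map is nontrivial, varying maps inside a disc shows that $Z$ vanishes on all nonempty $n$-manifolds. We exclude this case.

Let $T$ be the set of homomorphisms $\varphi\colon\pi_{n-1}E\to\mu$ that restrict to the identity on $\mu$. This is a torsor for $\pi_{n-1}^\vee$, and $\pi_1$ acts on it. Write $\operatorname{Av}$ for the average over $T$.

For $\varphi\in T$ and $2\le p\le n-2$, the Whitehead product in $E$ gives a bilinear pairing
$$b_\varphi\colon\pi_p\times\pi_{n-p}\to\mu,\qquad b_\varphi(x,y)=\varphi[x,y].$$
Let $R_p(\varphi)\subset\pi_p$ be its *radical*, the set of $x$ with $b_\varphi(x,-)=1$. Let $R_1(\varphi)\subset\pi_1$ be the stabilizer of $\varphi$.

Finally put $a_p=|\Omega^pB|$, with $a_0=|B|$. Then $a_0a_1=1$ and $a_pa_{p+1}=|\pi_p|$. Also $s:=Z(S^n)=a_0a_n$ is positive.

### 2.4 The top cell

Let $M$ be closed and connected, let $M_0$ be the complement of an open disc, and let $h\colon S^{n-1}\to M_0$ be the boundary inclusion. A based map $g\colon M_0\to B$ has a lift $\tilde g$ to $E$, since $H^n(M_0;\mu)=0$. The class $\tilde gh\in\pi_{n-1}E$ is independent of the lift, because $h$ is null-homologous. Define
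$$z_\varphi(M)=\int_{g\in\operatorname{Map}_*(M_0,B)}\varphi(\tilde gh).$$

**2.4.1 Lemma.** *We have $Z(M)=s\operatorname{Av}z_\varphi(M)$. Moreover $z_\varphi(S^n)=1$, $z_\varphi(\overline M)=\overline{z_\varphi(M)}$, and $z_\varphi(M\#M')=z_\varphi(M)z_\varphi(M')$.*

*Proof.* If $gh$ is essential in $B$, then $g$ does not extend over $M$, and $\operatorname{Av}\varphi(\tilde gh)=0$ by orthogonality of characters. Otherwise the extensions $f$ form a space equivalent to $\Omega^nB$, and $\tilde gh$ lies in $\mu$. By obstruction theory it equals $\langle f^*\omega,[M]\rangle$ for each $f$; we fix the sign of $\mu\to\pi_{n-1}E$ so that this holds. Freeing the base point contributes the factor $a_0$.

For the other statements, reversing orientation negates $h$, and $(M\#M')_0\simeq M_0\vee M_0'$ with attaching map $h+h'$. ∎

Put $\lambda_p(\varphi)=z_\varphi(S^p\times S^{n-p})$, so that $\lambda_p=\lambda_{n-p}$. When $j\ge1$, put $d=n-j-1$. For $\alpha\in\pi_jSO(d)$, let $N_\alpha$ be the $S^d$-bundle over $S^{j+1}$ classified by $\alpha$. Write $J\alpha\in\pi_{n-1}S^d$ for the image of $\alpha$ under the $J$-homomorphism.

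**2.4.2 Lemma.**

1. *For $1\le p\le n-2$,*
$$\lambda_p(\varphi)=a_pa_{n-p}\frac{|R_p(\varphi)|}{|\pi_p|},\qquad \lambda_p(\varphi)\lambda_{p+1}(\varphi)=|R_p(\varphi)|\,|R_{n-1-p}(\varphi)| .$$
2. *$s\lambda_1(\varphi)=|T|/|\pi_1\cdot\varphi|$.*
3. *If $\varphi(y\circ J\alpha)=1$ for all $y\in R_d(\varphi)$, then $z_\varphi(N_\alpha)=\lambda_{j+1}(\varphi)$. Otherwise $z_\varphi(N_\alpha)=0$.*

*Proof.* For a product of spheres $h$ is the Whitehead product. So $\lambda_p$ is $a_pa_{n-p}$ times the average of $\varphi[x,\tilde y]$ over $\pi_p\times\pi_{n-p}$. For fixed $x$ this function is a character of $y$, trivial exactly when $x\in R_p(\varphi)$. This includes $p=1$, where the Whitehead product is $\pm(x\cdot\tilde y-\tilde y)$.

This gives the first formula. The second follows from $\lambda_{p+1}=\lambda_{n-1-p}$ and $a_pa_{p+1}=|\pi_p|$. Statement (2) follows in the same way, using $|T|=|\pi_{n-1}|$.

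By James and Whitehead [13], the top cell of $N_\alpha$ is attached to $S^{j+1}\vee S^d$ by $[\iota_{j+1},\iota_d]+\iota_d\circ J\alpha$, up to signs. Averaging over $\pi_{j+1}$ gives
$$z_\varphi(N_\alpha)=\frac{a_{j+1}a_d}{|\pi_d|}\sum_{y\in R_d(\varphi)}\varphi(y\circ J\alpha)^{\pm1}.$$
Since $n\le2d$, Hilton's formula [25, Chapter XI] shows that $(y+y')\circ J\alpha$ and $y\circ J\alpha+y'\circ J\alpha$ agree if $n<2d$, and differ by a multiple of $[y,y']$ if $n=2d$. The summand is therefore a character of $R_d(\varphi)$, and (3) follows. ∎

## 3 Normalization

The criterion is stated in 3.1 and proved in 3.2. Anomalies are defined in 3.3.

### 3.1 The criterion

**3.1.1 Theorem.** *Suppose $B$ is connected and $\omega$ is trivial on $\pi_nB$. Then $Z$ is $j$-normalizable if and only if the following hold for all $\varphi\in T$:*

1. *$R_p(\varphi)$ is trivial whenever $1\le p\le n-2$ and $j<p<n-j-1$;*
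2. *if $j=-1$, then $\pi_1$ acts transitively on $T$;*
3. *if $j\ge1$, then $\varphi(y\circ J\alpha)=1$ for all $y\in R_d(\varphi)$ and $\alpha\in\pi_jSO(d)$, where $d=n-j-1$;*
4. *if $n=2j+2$, then $|R_{j+1}(\varphi)|$ is independent of $\varphi$.*

*The constant $r$ can be taken positive. Further, $Z$ is invertible if and only if it is $(-1)$-normalizable.*

Here invertible means that all state spaces are lines and all vectors $Z(X)$ are nonzero.

**3.1.2 Example: group-categories.** Take $B=K(G,d)$ and $n=j+d+1$, with $d\ge j+1\ge2$. These are the targets used in [18, §4] for thickenings of $(j+1)$-complexes. The set $T$ is a point, and only condition (3) has content.

For $n=4$, $j=1$, the map $J\alpha$ is a multiple of the Hopf map. Condition (3) then says that the self-braiding $\sigma_g$ is trivial on the radical. If $G$ is cyclic and $\sigma$ has order $\ell$ on a generator, this fails exactly when $\ell\equiv2$ mod 4, as Quinn found.

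In this case arbitrary commutative coefficient rings cause no difficulty. After adjoining a square root, normalization requires that $(\sum\sigma_g)(\sum\sigma_g^{-1})$ be a unit [18, §§5.2, 5.3]. In a field this product is $|G|\sum_{g\in R_2}\sigma_g$, where $\sigma$ is a character on $R_2$. So the condition is that $|G|$ be a unit and that, in each residue field, $\sigma$ be trivial on the radical computed there.

**3.1.3 Example: fundamental groups.** By (1) and (2), the fundamental group of an invertible target acts simply transitively by affine maps on a finite abelian group. Such groups are solvable [8].

Conversely, suppose $G$ acts in this way on $A$. Let $\Pi$ be the $G$-module of affine functions $A\to\mu$, so that $\Pi/\mu=A^\vee$. The map of homotopy orbit spaces $K(\Pi,n-1)_{hG}\to K(A^\vee,n-1)_{hG}$ is a principal $K(\mu,n-1)$-fibration. It defines a target with $T=A$, and the theory is invertible. For instance, the maps $x\mapsto x+2$ and $x\mapsto1-x$ on $\mathbb Z/6$ give an invertible theory with fundamental group $S_3$.

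### 3.2 Proof of 3.1.1

Put $i=\max(j,0)$. The *test manifolds* are the products $S^p\times S^{n-p}$ with $i<p<n-i$ and, if $j\ge1$, the bundles $N_\alpha$. Consider the following condition on a number $r$.

$(*)$ *For every $\varphi$ and every test manifold $N$, we have $z_\varphi(N)=r^{\chi(S^n)-\chi(N)}$. If $j=-1$, also $r^{\chi(S^n)}s=1$.*

**Normalizability implies $(*)$.** A test manifold $N$ bounds an $i$-connected disc bundle, so $N$ and $N\#N$ are $j$-bordant to $S^n$. Put $c=r^{\chi(S^n)-\chi(N)}$. By 2.4.1, $\operatorname{Av}z_\varphi(N)=c$ and $\operatorname{Av}z_\varphi(N)^2=c^2$. The numbers $z_\varphi(N)$ are real by 2.4.2, and their variance is zero, so they all equal $c$. When $j=-1$, the sphere is also bordant to the empty manifold.

**Condition $(*)$ holds for some $r$ if and only if (1)–(4) hold.** Put $e_p=(-1)^p+(-1)^{n-p}$. On products of spheres, $(*)$ says that $\lambda_p(\varphi)=r^{-e_p}$ for $i<p<n-i$. Since $e_p+e_{p+1}=0$, this gives $\lambda_p\lambda_{p+1}=1$ for $i<p<n-i-1$, which is (1) by 2.4.2(1). It also gives (4).

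Conversely, (1) and (4) make the positive number $\lambda_{i+1}$ independent of $\varphi$, and give $\lambda_p\lambda_{p+1}=1$ in the same range. For even $n$ there is then a positive $r$ with $\lambda_p=r^{-e_p}$. For $n=2m+1$ the equality $\lambda_m=\lambda_{m+1}$ forces all these $\lambda_p$ to be 1, and we take $r=1$.

Given the equations for products, the equations for the $N_\alpha$ are equivalent to (3), by 2.4.2(3). When $j=-1$ we have $\lambda_1=r^{\chi(S^n)}$, so the last equation in $(*)$ is equivalent to (2), by 2.4.2(2).

**Condition $(*)$ implies normalizability.** By the preceding step we may assume $r>0$. We first show that two operations preserve $r^{\chi(X)}Z(X)$.

The first is surgery on $S^p$ with $j<p<n-j-1$. Put $q=n-1-p$, and consider the vectors
$$u=Z(S^p\times D^{q+1}),\qquad v=Z(D^{p+1}\times S^q)$$
in $Z(S^p\times S^q)$. For $j=-1$ set $\lambda_0=\lambda_n=s$. Then
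$$\langle u,u\rangle=s\lambda_p,\qquad\langle u,v\rangle=s,\qquad\langle v,v\rangle=s\lambda_{p+1}=s/\lambda_p .$$
Hence $\|u-\lambda_pv\|^2=0$, so $u=r^{-e_p}v$. The surgery lowers the Euler characteristic by $e_p$, so the gluing law gives invariance.

The second is connected sum with a test manifold $N$. Put $u=Z(N_0)$ and $v=Z(D^n)$, where $N_0$ is the punctured manifold, and let $c$ be the common value of the $z_\varphi(N)$. By 2.4.1 the three inner products are $sc^2$, $sc$ and $s$. So $u=cv$, which again gives invariance.

Now let $W$ be a $j$-bordism from $X$ to $X'$. For $j\ge0$ the pairs $(W,X)$ and $(W,X')$ are $j$-connected, and $j\le\dim W-4$. Handle trading [24] removes the handles of index at most $j$, replacing them by handles of index at most $j+2$. Apply this from both ends. Since $n\ge2j+2$, the result has handles only of indices $j+1,\dots,n-j$. For $j=-1$ this holds for any handle decomposition.

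Handles of indices $j+2,\dots,n-j-1$ perform the first operation. A handle of index $j+1$ does one of the following.

- For $j=-1$ it adds a sphere, which is harmless by $(*)$.
- For $j=0$ it forms the connected sum with $S^1\times S^{n-1}$.
- For $j\ge1$ its attaching sphere is null-homotopic, hence unknotted since $n\ge2j+2$. As $\pi_jSO(d)\to\pi_jSO(d+1)$ is onto, it forms the connected sum with some $N_\alpha$.

Handles of index $n-j$ do the same when viewed from $X'$. So $Z$ is $j$-normalizable.

**Invertibility.** Suppose $Z$ is $(-1)$-normalizable. Then $\dim Z(Y)=Z(S^1\times Y)=1$. Also $Z(X)\ne0$, since the double of $X$ bounds.

Conversely, if $Z$ is invertible, the surgery vectors $u,v$ above are proportional for every $0\le p\le n-2$. This gives the equality in
$$1=\operatorname{Av}\lambda_p\cdot\operatorname{Av}\lambda_{p+1}\ \ge\ \bigl(\operatorname{Av}\sqrt{\lambda_p\lambda_{p+1}}\bigr)^2 .$$
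Each $\lambda_p\lambda_{p+1}$ is at least 1 by 2.4.2, so each equals 1. These equations are (1) and (2). ∎

### 3.3 Anomalies

Suppose $Z$ is $j$-normalizable, with $r>0$. For closed, connected, $j$-connected $M$ put
$$\theta_\varphi(M)=r^{\chi(M)-\chi(S^n)}z_\varphi(M).$$

**3.3.1 Lemma.** *Each $\theta_\varphi$ is a unitary character of $\Omega_n^{(j)}$.*

*Proof.* The function $\theta_\varphi$ is multiplicative under connected sum, and its average over $T$ is a bordism invariant. Suppose $M$ and $M'$ are bordant. Expanding $\operatorname{Av}|\theta_\varphi(M)-\theta_\varphi(M')|^2$ gives four averages, on $M\#\overline M$, $M\#\overline{M'}$, $M'\#\overline M$ and $M'\#\overline{M'}$. Each of these manifolds is bordant to $S^n$, so the sum is $1-1-1+1=0$. Finally $|\theta_\varphi(M)|^2=\theta_\varphi(M\#\overline M)=1$. ∎

Thus $\theta_\varphi(M)$ is the phase of $z_\varphi(M)$. We call these characters the *anomalies* of $Z$. For a group-category there is one, and its value on $\mathbb{CP}^2$ is the anomaly of [18].

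## 4 Sums over spherical structures

Here we compare the theories of Section 2 with sums over reductions of the normal spherical fibration. The duality is proved in 4.2 and applied in its two directions in 4.3 and 4.4. We use families of spectra over spaces, and all limits and colimits are homotopy limits and colimits.

### 4.1 Structures

A point $\xi$ of $BSG$ is a spectrum $S^\xi$ equivalent to the sphere spectrum $\mathbb S$, with a Thom class $u_\xi\colon S^\xi\to H\mathbb Z$. A space $C$ over $BSG$ has Thom spectrum $MC=\operatorname{colim}_CS^\xi$.

A closed manifold has a normal fibration $\nu\colon M\to BSG$ and a collapse class $\rho\in\pi_n\operatorname{colim}_MS^\nu$. Atiyah duality says that $\rho$ induces, for any family $V$ of spectra over $M$, a natural equivalence
$$\lim_MV\simeq\Sigma^{-n}\operatorname{colim}_M(V\wedge S^\nu).\tag{4.1.1}$$

Let $I$ be the Brown–Comenetz spectrum [5], for which $[V,\Sigma^nI]=(\pi_nV)^\vee$. Write $V^*$ for the spectrum of maps $V\to\Sigma^nI$. Then $H\mathbb Z^*=\Sigma^nH\mu$, and $V^{**}\simeq V$ when $V$ has finite homotopy groups.

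A *structure* is a map $C\to BSG$ with $\pi$-finite fibre, together with a character $\psi\in(\pi_nMC)^\vee$. It defines the invariant
$$\mathcal S_{C,\psi}(M)=\int_{\ell}\psi(\ell_*\rho),$$
where the integral is over the space of lifts $\ell\colon M\to C$ of $\nu$.

### 4.2 Duality

Suppose $A$ is a connected $\pi$-finite space and $P$ is a family of spectra over $A$, with maps to constant families
$$\epsilon\colon P\to\mathbb S,\qquad w\colon P\to\Sigma^nH\mu .$$
Suppose that the spectra $K_a=\operatorname{fib}(\epsilon_a)$ have finite total homotopy. Put $k=\prod_{i\in\mathbb Z}|\pi_iK_a|^{(-1)^i}$. These data give both a target and a structure.

The target $B$ is the bundle over $A$ whose fibre at $a$ is the fibre of $\Omega^\infty P_a\to\Omega^\infty\mathbb S$ over 1. The class $\omega$ is induced by $w$.

For the structure, let $w_\xi\colon P_a\wedge S^\xi\to\Sigma^nI$ be $w\wedge u_\xi$ followed by evaluation. Let $C$ be the space of triples consisting of $a\in A$, $\xi\in BSG$, and a null-homotopy of $w_\xi$ on $K_a\wedge S^\xi$. Such a null-homotopy is the same as a factorization of $w_\xi$ through $\epsilon\wedge1$ and a map $t\colon S^\xi\to\Sigma^nI$. The maps $t$ assemble to a map $MC\to\Sigma^nI$, which defines $\psi$.

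**4.2.1 Proposition.** *For every closed $n$-manifold $M$, we have $Z(M)=k^{\chi(M)}\mathcal S_{C,\psi}(M)$.*

*Proof.* Both sides are integrals over $f\in\operatorname{Map}(M,A)$, so we compare the fibre integrals at a fixed $f$. Taking sections of $f^*K\to f^*P\to\mathbb S$ over $M$ gives a cofibre sequence $V\to V'\to U$. Let $o\in\pi_{-1}V$ be the boundary of $1\in\pi_0U$. By (4.1.1), the maps $w_\nu$ give a map $c\colon V'\to I$, that is, a character of $\pi_0V'$. Under the same equivalence $1$ corresponds to $\rho$.

On the left we integrate $c(x)$ over the space of lifts $x$ of $1$ to $\Omega^\infty V'$. This space is empty if $o\ne0$, and otherwise it is a torsor for $\Omega^\infty V$. The integral vanishes unless $o=0$ and $c$ is trivial on $\pi_0V$. In that case it is $c(x)\,|\Omega^\infty V|$ for any lift $x$.

On the right we integrate $t(1)$ over the space of extensions $t\colon U\to I$ of $c$. This space is empty unless $c$ is trivial on $\pi_0V$, and then it is a torsor for $\operatorname{Map}(\Sigma V,I)$. An element of $\pi_0\operatorname{Map}(\Sigma V,I)=(\pi_{-1}V)^\vee$ multiplies $t(1)$ by its value on $o$. So the integral vanishes in the same cases as before. In the remaining case it is $t(1)\,|\operatorname{Map}(\Sigma V,I)|$, and $t(1)=c(x)$.

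Since $\pi_i\operatorname{Map}(\Sigma V,I)=(\pi_{-1-i}V)^\vee$, the ratio of the two integrals is $\prod_{i\in\mathbb Z}|\pi_iV|^{(-1)^i}$. Induction on the cells of $M$ shows that this equals $k^{\chi(M)}$. ∎

### 4.3 From structures to targets

**4.3.1 Proposition.** *Suppose $(C,\psi)$ is a structure whose fibre is a connected $(n-1)$-type. Then there are a target, possibly disconnected, and a positive rational $k$ with $Z(M)=k^{\chi(M)}\mathcal S_{C,\psi}(M)$ for all closed $M$.*

*Proof.* Put $A=\tau_{\le n+1}C$. This is connected and $\pi$-finite. The hypothesis on the fibre gives
$$C\simeq A\times_{\tau_{\le n+1}BSG}BSG .$$
The space $\tau_{\le n+1}BSG$ classifies spectra equivalent to $\tau_{\le n}\mathbb S$ with a Thom class, since the degree one self-maps of $\tau_{\le n}\mathbb S$ form $\tau_{\le n}SG$. So each $a\in A$ has such a spectrum $u_a\colon Q_a\to H\mathbb Z$. Thus $C$ is the space of triples $(a,\xi,l)$, where $l\colon S^\xi\to Q_a$ is a lift of $u_\xi$.

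Represent $\psi$ by a map $MC\to\Sigma^nI$. This is a section over $C$ of the bundle with fibres $\operatorname{Map}(S^\xi,\Sigma^nI)=\Omega^\infty Q_a^*$. The fibres are $n$-types, so the section descends to $A$ and gives maps $\psi_a\colon\mathbb S\to Q_a^*$. Define $P_a$ as the pullback of
$$\mathbb S\xrightarrow{\ \psi_a\ }Q_a^*\xleftarrow{\ u_a^*\ }H\mathbb Z^*=\Sigma^nH\mu ,$$
and let $\epsilon$ and $w$ be the two projections.

Then $K_a=(H\mathbb Z/Q_a)^*$, where $H\mathbb Z/Q_a$ is the cofibre of $u_a$. This has finite total homotopy. By biduality, the restriction of $w_\xi$ to $K_a\wedge S^\xi$ is adjoint to the composite $S^\xi\to H\mathbb Z\to H\mathbb Z/Q_a$. Its null-homotopies are therefore the lifts $l$, so the construction of 4.2 recovers $C$.

The factorization corresponding to $l$ uses the map $t=\psi_a\circ l$, where $\psi_a$ is viewed as a map $Q_a\to\Sigma^nI$. So the construction recovers $\psi$ as well. Now apply 4.2.1. ∎

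### 4.4 From targets to structures

Let $n\ge4$. Call a target *reduced* if $B$ is a simply connected $(n-2)$-type. Then $T$ is a point, and we drop $\varphi$ from the notation. When $n=2m$, a *lagrangian* is a subgroup $L\subset\pi_m$ with $L=L^\perp$ for the pairing $b$. The pairing is allowed to be degenerate.

**4.4.1 Proposition.** *Suppose $j\ge1$, the target is reduced, and $R_p=0$ for $j<p<n-j-1$. If $n$ is even, suppose also that there is a lagrangian. Then $Z(M)=k^{\chi(M)}\mathcal S_{C,\psi}(M)$ for some $k>0$ and some structure whose fibre is a connected $j$-type.*

*Proof.* Define $L_i\subset\pi_i$ to be $0$ for $i<n/2$, the lagrangian for $i=n/2$, and all of $\pi_i$ for $i>n/2$. There is a map $B\to A$ inducing $\pi_i\to\pi_i/L_i$. To obtain it, take the Postnikov section of $B$ through dimension $\lfloor n/2\rfloor$ and, for even $n$, push its last $k$-invariant forward to the quotient. The fibre $F$ has $\pi_iF=L_i$.

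*We first put the target in the form 4.2.* By the Freudenthal theorem, $\pi_iF\to\pi_i^sF$ is bijective for $i\le n-2$ and onto for $i=n-1$. In particular $\pi_{n-1}^sF=0$.

We claim that $\omega$ is trivial on $\pi_n^sF$. For odd $n$ this group is a quotient of $\pi_nF=0$. For $n=2m$, let $E_F\to F$ be the restriction of $E$. The relative Hurewicz theorem identifies $\pi_n^s(F,E_F)$ with $\mu=\pi_{n-1}E_F$. There is thus an exact sequence
$$\pi_n^sF\xrightarrow{\ \omega\ }\pi_{n-1}E_F\longrightarrow\pi_{n-1}^sE_F .$$
For an $(m-1)$-connected space, the kernel of stabilization in degree $2m-1$ is generated by Whitehead products of elements of $\pi_m$. (This follows from the James construction [25, Chapter VII].) Here these products are the values of $b$ on the lagrangian, so they are trivial. The claim follows.

Let $\overline F_a$ be the fibre of $\Sigma^\infty_+F_a\to\mathbb S$, and let $P_a$ be the cofibre of $\tau_{\ge n-1}\overline F_a\to\Sigma^\infty_+F_a$. Then $K_a=\tau_{\le n-2}\overline F_a$ has homotopy groups $L_i$. The natural map from $F_a$ to the fibre of $\Omega^\infty P_a\to\Omega^\infty\mathbb S$ over 1 is an equivalence.

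The spectrum $\operatorname{colim}_A\tau_{\ge n-1}\overline F_a$ is $(n-1)$-connected, and its $\pi_n$ is a quotient of $\pi_n^sF$. By the claim, $\omega$ vanishes on this spectrum, so $\omega$ factors through a map $w\colon P\to\Sigma^nH\mu$. Hence 4.2.1 applies.

*We next compute the fibre $\Phi$ of $C\to BSG$.* It fibres over $A$, with fibre the space of null-homotopies of a map $K_a\to\Sigma^nI$. Since $\pi_nK_a=\pi_{n-1}K_a=0$, this space is nonempty and connected. Its $i$-th homotopy group is $L_{n-1-i}^\vee$. So $\Phi$ is connected, and there is an exact sequence
$$\pi_{i+1}/L_{i+1}\xrightarrow{\ \partial\ }L_{n-1-i}^\vee\to\pi_i\Phi\to\pi_i/L_i\xrightarrow{\ \partial\ }L_{n-i}^\vee .$$

We show that $\partial$ is given by $b$, up to sign. For $x\colon S^i\to A$, the class $\partial x$ is the obstruction to extending a null-homotopy over $S^i$. It is therefore the character induced by $w$ on
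$$\pi_n\operatorname{colim}_{S^i}x^*K\cong\pi_n\Sigma^iK_a=L_{n-i}.$$
Choose a lift $\tilde x\colon S^i\to B$ and an element $y\in\pi_{n-i}F$. Since $\pi_{n-1}F=0$, the map $\tilde x\vee y$ extends to a map $g\colon S^i\times S^{n-i}\to B$ covering $x$.

Fibrewise stabilization of $g$ gives a map $\Sigma^\infty(S^i_+\wedge S^{n-i})\to\operatorname{colim}_{S^i}x^*K$. It takes the top cell, which splits off, to the class corresponding to $y$. The value of $w$ on this class is $\langle g^*\omega,[S^i\times S^{n-i}]\rangle$, which is $b(\tilde x,y)$ by the proof of 2.4.1.

It remains to see that $\partial\colon\pi_i/L_i\to L_{n-i}^\vee$ is injective for $i>j$ and surjective for $i>j+1$.

- For $i>n/2$ both groups are zero.
- For $i<n/2$ the kernel is $R_i$ and the cokernel is $R_{n-i}^\vee$.
- For $i=n/2$ the kernel is $L_i^\perp/L_i=0$ and the cokernel is $R_i^\vee$.

The radicals listed vanish in the required ranges by hypothesis. Thus $\pi_i\Phi=0$ for $i>j$. ∎

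## 5 Classification of anomalies

The classification is stated in 5.1. Anomalies are constructed in 5.2, and 5.3–5.5 show that there are no others. We assume $n\ge4$, since $\Omega_3^{SO}=0$.

### 5.1 Spherical characters

For $j\le1$ put $\Gamma_j=BSG$. For $j\ge2$, let $\Gamma_j\to BSG$ be the $j$-connected space whose $\pi_{j+1}$ maps isomorphically to the image of $\pi_{j+1}BSO$, and whose higher homotopy groups map isomorphically to those of $BSG$. This description is also correct for $j=1$. The fibre $\Phi_j$ of $\Gamma_j\to BSG$ is a connected $\pi$-finite $j$-type when $j\geq 1$, and is a point when $j\le 1$.

**5.1.1 Lemma.** *Suppose $j\ge1$, the fibre $\Phi$ of $C\to BSG$ is a connected $j$-type, and $X$ is $j$-connected. A map $X\to BSG$ lifts to $C$ if and only if the composite $\pi_{j+1}X\to\pi_{j+1}BSG\to\pi_j\Phi$ is trivial. The space of lifts is then equivalent to $\Phi$.*

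*Proof.* The condition is clearly necessary. If it holds, the $j$-connected cover of the pullback of $C$ maps to $X$ by an equivalence, and this gives a lift. Up to homotopy, $X$ is built from a point using cells of dimension greater than $j$. So evaluation at that point, from the space of lifts to $\Phi$, has fibres that are empty or contractible. Since $\Phi$ is connected and a lift exists, they are all contractible. ∎

So $j$-connected manifolds and bordisms have essentially unique $\Gamma_j$-structures, and we get a homomorphism
$$\Omega_n^{(j)}\to\pi_nM\Gamma_j .$$
The group on the right is finite. Call a character of $\Omega_n^{(j)}$ *spherical* if it factors through this map. Equivalently, it is trivial on the kernel.

**5.1.2 Theorem.** *Let $n\ge4$ and $-1\le j\le n/2-1$. Let $\mathcal A$ be the set of all anomalies of $j$-normalizable theories in dimension $n$.*

1. *$\mathcal A$ is a finite group containing all spherical characters.*
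2. *If $j\le1$ or $n\not\equiv2$ mod 4, then $\mathcal A$ is exactly the group of spherical characters.*
3. *In the other cases the spherical characters have index at most 2 in $\mathcal A$. If $v_{n/2+1}$ vanishes on $\Gamma_j$, as it does when $n\equiv2$ mod 8, then $\mathcal A$ is generated by the spherical characters and Brown's Kervaire invariant. For $n=30$, $j=14$ the index is 2.*

**5.1.3 Examples.** Take $j=-1$, so that the theories are invertible.

1. For $n=4$ the anomalies are the powers of $e^{2\pi i\operatorname{sign}/8}$. Indeed reduced targets are then of the form $K(G,2)$, and we can use 5.3 and 5.4.
2. If $4\nmid n$, every character of $\Omega_n^{SO}$ is given by Stiefel–Whitney numbers, so every character is an anomaly.
3. For $n=8$ the character $e^{2\pi ip_1^2/3}$ is an anomaly, because $p_1$ mod 3 is defined for spherical fibrations. It distinguishes $\mathbb{CP}^4$ from $\mathbb{CP}^2\times\mathbb{CP}^2$.
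4. For $n=8$ the character $e^{2\pi i\operatorname{sign}/3}$ is not an anomaly of any target. There is an almost parallelizable 8-manifold of signature 224 [14]. It has a degree one normal map to $S^8$, so it is zero in $\pi_8MSG$.

### 5.2 Realization

Put $i=\max(j,0)$.

**5.2.1 Lemma.** *Let $\theta$ be a character of $\Omega_n^{(j)}$. Suppose a possibly disconnected target satisfies $Z(M)=c\,\kappa^{\chi(M)}\theta(M)$ on all closed $i$-connected $M$, with $c,\kappa>0$. Then some component is $i$-normalizable, and all its functions $z_\varphi$ equal $\kappa^{\chi-\chi(S^n)}\theta$ on these manifolds.*

*Proof.* By 2.4.1, $Z$ is a linear combination, with positive coefficients, of the functions $z_\varphi$ belonging to the components with nonzero theory. These functions and $\kappa^{\chi-\chi(S^n)}\theta$ are homomorphisms from the monoid of closed $i$-connected manifolds under connected sum to $(\mathbb C,\cdot)$. Distinct homomorphisms are linearly independent, and positivity prevents cancellation. So they are all equal. As $\theta$ is trivial on test manifolds, condition $(*)$ for $i$ holds with $r=1/\kappa$. ∎

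Now let $\theta$ be spherical, and extend it to a character $\psi$ of $\pi_nM\Gamma_j$. Apply 4.3.1 with $C=\Gamma_j$. By 5.1.1 the resulting target satisfies
$$Z(M)=|\Phi_j|\,k^{\chi(M)}\theta(M)$$
on closed $j$-connected manifolds. For $j\ge0$, Lemma 5.2.1 shows that $\theta\in\mathcal A$.

For $j=-1$ we must also check transitivity. The formula gives $Z(S^1\times S^{n-1})=1$. By 2.4.2(2), this number counts the $\pi_1$-orbits on $T$, summed over the components with nonzero theory. So there is one such component, and it has one orbit. Thus $\theta\in\mathcal A$ in this case too.

### 5.3 Reduction

If $j\le0$, a $j$-normalizable theory is 1-normalizable with the same anomalies, and $\Gamma_j=\Gamma_1$. So for the rest of the proof we may assume $j\ge1$.

**5.3.1 Lemma.** *Each anomaly $\theta_\varphi$ of a $j$-normalizable theory is the anomaly of a reduced $j$-normalizable theory with the same pairings $b_\varphi$.*

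*Proof.* Let $B'$ be the $(n-2)$-type of the universal cover of $B$. The universal cover $\widetilde E$ of $E$ has a $k$-invariant in $H^n(B';\pi_{n-1}E)$. Apply $\varphi$ to it to obtain $\omega'$. There is then a map $\widetilde E\to E'$ that is an isomorphism on homotopy below degree $n-1$ and is $\varphi$ in degree $n-1$. It preserves Whitehead products and compositions, so $(B',\omega')$ is $j$-normalizable by 3.1.1.

If $M$ is simply connected, then $M_0$ has the homotopy type of a complex of dimension at most $n-2$. The map $\operatorname{Map}_*(M_0,B)\to\operatorname{Map}_*(M_0,B')$ therefore has connected fibres. By induction on cells these fibres all have the same cardinality. The integrands in 2.4 correspond, so $z_\varphi(M)$ is a positive multiple of $Z'(M)$. ∎

Products of reduced targets multiply anomalies, and inverting $\omega$ inverts them. So $\mathcal A$ is a group.

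**5.3.2 Lemma.** *The anomaly of a reduced $j$-normalizable theory is spherical if $n$ is odd or if there is a lagrangian.*

*Proof.* Take the structure $(C,\psi)$ of 4.4.1, with fibre $\Phi$. Since $Z(N_\alpha)\ne0$, the normal fibration of each $N_\alpha$ lifts to $C$. Its restriction to a section $S^{j+1}\subset N_\alpha$ represents $-\alpha$ stably. As $\alpha$ varies, these classes fill the image of $\pi_{j+1}BSO$ in $\pi_{j+1}BSG$. So the boundary map to $\pi_j\Phi$ is trivial on that image.

By 5.1.1 there is a lift $\gamma\colon\Gamma_j\to C$. For $j$-connected $M$, the same lemma shows that the space of lifts of $\nu$ to $C$ is connected. Hence $Z(M)$ is a positive multiple of $\psi(\gamma_*[M])$, where $[M]\in\pi_nM\Gamma_j$. ∎

This proves 5.1.2 for odd $n$.

### 5.4 Dimensions divisible by four

Let $n=2m$ with $m$ even. We use the following facts about oriented bordism [21]. All torsion has order 2. Modulo torsion, $\Omega_*^{SO}$ is generated by manifolds with torsion-free homology. A class with trivial Stiefel–Whitney numbers is divisible by 2. The last fact shows that every character of order 2 is a Stiefel–Whitney number. Such characters are spherical, because Stiefel–Whitney classes are defined on $BSG$.

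Let $q\colon G\to\mu$ be a homogeneous quadratic function on a finite abelian group, with nondegenerate polarization $b_q$. Write $G$ as a sum of cyclic groups. Pontryagin squares and cup products then give a class $\omega_q\in H^n(K(G,m);\mu)$. If the $x_i\in H^m(M;\mathbb Z)$ are integral classes, its value on $\sum x_i\otimes g_i$ is
$$\prod_iq(g_i)^{x_i\cdot x_i}\prod_{i<l}b_q(g_i,g_l)^{x_i\cdot x_l}.$$
The pairing of this target is $b_q$, so the theory is invertible by 3.1.1. Let $\theta_q$ be its anomaly. Let $\gamma_q$ be the phase of $\sum_gq(g)$, which is an eighth root of unity by Milgram's formula [16, 22].

**5.4.1 Lemma.** *The character $\theta_q$ factors through $\pi_nMSG$.*

*Proof.* Suppose $M$ has torsion-free homology. Then $Z(M)$ is a positive multiple of the Gauss sum of the tensor product of $q$ with the intersection form. This sum is multiplicative under orthogonal sums of forms. The intersection form becomes diagonal after adding $\langle1\rangle\oplus\langle-1\rangle$, so $\theta_q(M)=\gamma_q^{\operatorname{sign}M}$.

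By the facts above, $\theta_q\gamma_q^{-\operatorname{sign}}$ has order at most 2, and so is spherical. It therefore suffices to show that $e^{2\pi i\operatorname{sign}/8}$ is spherical.

Take $G=\mathbb Z/4$ and $q(x)=e^{2\pi ix^2/8}$. Then $\gamma_q=e^{2\pi i/8}$, and $\{0,2\}$ is a lagrangian for $b_q$. By 5.3.2 with $j=1$, this $\theta_q$ is spherical. Hence so is $e^{2\pi i\operatorname{sign}/8}$. ∎

That the signature mod 8 is an invariant of this kind is known; compare [7].

Now take any reduced $j$-normalizable target, with anomaly $\theta$. The pairing $b$ on $G=\pi_m/R_m$ is symmetric and nondegenerate. Choose a quadratic function $q$ with $b_q=b^{-1}$. The product of the target with $(K(G,m),\omega_q)$ is reduced and $j$-normalizable. The graph of $\pi_m\to G$ is a lagrangian for it. So $\theta\theta_q$ is spherical by 5.3.2, and $\theta$ is spherical by 5.4.1. This proves 5.1.2 when $4\mid n$.

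### 5.5 The remaining dimensions

Let $n=2m$ with $m$ odd. For $j\le1$ the group $\Omega_n^{SO}$ has exponent 2, so all its characters are spherical. This completes the proof of 5.1.2(2).

For general $j$, the pairing $b$ on $\pi_m$ of a reduced target is skew-symmetric. Hence $x\mapsto b(x,x)$ is a homomorphism to $\{\pm1\}$. Let $L$ be a maximal subgroup on which $b$ is trivial. It contains $R_m$, and by maximality this homomorphism is injective on $L^\perp/L$. Therefore
$$|L^\perp/L|\le2,\qquad|\pi_m/R_m|=|L/R_m|^2\,|L^\perp/L| .$$
So there is a lagrangian if $|\pi_m/R_m|$ is a square. Otherwise this order is twice a square, and we call the target *odd*.

A product of two odd targets has a lagrangian. By 5.3.2, any non-spherical anomaly comes from an odd target, and the product of two anomalies of odd targets is spherical. This gives the bound on the index, and with it the finiteness of $\mathcal A$.

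Suppose now that $v_{m+1}$ vanishes on $\Gamma_j$. Brown [4] constructs a homomorphism
$$h\colon\pi_n\bigl(M\Gamma_j\wedge K(\mathbb Z/2,m)\bigr)\to\mathbb Z/4$$
such that, for each $\Gamma_j$-manifold $M$,
$$\sum_{x\in H^m(M;\mathbb Z/2)}(\sqrt{-1})^{\,h(M,x)}=|H^m(M;\mathbb Z/2)|^{1/2}\beta(M).$$
Here $\beta$ is a bordism character, which on framed manifolds is the sign given by the Kervaire invariant.

Take $C=\Gamma_j\times K(\mathbb Z/2,m)$ and $\psi=(\sqrt{-1})^{\,h}$. Poincaré duality gives
$$\mathcal S_{C,\psi}(M)=|\Phi_j|\,2^{-\chi(M)/2}\beta(M)$$
for $j$-connected $M$. By 4.3.1 and 5.2.1, $\beta$ is an anomaly of a theory with $\lambda_m=k^2/2$, where $k$ is rational. On the other hand $\lambda_m=a_m^2/|\pi_m/R_m|$ by 2.4.2, so the corresponding reduced target is odd. It follows that $\beta$ and the spherical characters generate $\mathcal A$.

If $n\equiv2$ mod 8, then $m+1=4l+2$ for some $l$. For $j\ge2$ the classes $w_1$ and $w_2$ vanish on $\Gamma_j$. The Adem relation $Sq^{4l+2}=Sq^2Sq^{4l}+Sq^1Sq^{4l}Sq^1$ then gives $v_{m+1}=0$.

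Finally take $n=30$ and $j=14$. Since $\pi_{15}BSO=0$, the space $\Gamma_{14}$ is 15-connected. On $\pi_{16}\Gamma_{14}=\pi_{15}^s$ the class $v_{16}$ is the mod 2 Hopf invariant, which is zero by Adams [1]. So $\beta$ is defined and is an anomaly.

There is a framed 30-manifold $M$ of Kervaire invariant one [3], and framed surgery makes it 14-connected. Then $\beta(M)=-1$. However, the class of $M$ in $\pi_{30}M\Gamma_{14}$ comes from an element of $\pi_{30}^s$. That element also defines a map $S^{31}\to\Gamma_{14}$, whose Thom spectrum is the mapping cone of the element. So the class of $M$ is zero, and $\beta$ is not spherical. This completes the proof of 5.1.2. ∎
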